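\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{innerrestated}{Theorem}
\newenvironment{restated}[1]
  {\renewcommand\theinnerrestated{#1}\innerrestated}{\endinnerrestated}
\newcommand{\sm}{\setminus}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\claim}[2]{\par\medskip\noindent(#1) \emph{#2}\par\medskip}

\title{A short proof that (pyramid, even hole)-free graphs\\
  have few minimal separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A set $C$ of vertices of a graph $G$ is a \emph{minimal separator} if it
  is the neighborhood of two different components of $G\sm C$. Chudnovsky,
  Thomass\'e, Trotignon and Vu\v skovi\'c proved that a (square, prism,
  pyramid, theta, even wheel)-free graph on $n$ vertices has $O(n^8)$
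  minimal separators, and that they can be listed in time $O(n^{10})$. It
  follows that a maximum weighted independent set can be found in
  polynomial time in these graphs, which include all (pyramid, even
  hole)-free graphs.

  We give a short proof of this theorem, with the better bounds $n^3$ and
  $O(n^6)$. We show that every minimal separator is dominated by an induced
  path on one of its sides, and that it can be recovered greedily from the
  two ends of this path and one more vertex.
\end{abstract}

\section{Introduction}

All graphs considered here are finite, without loops or parallel edges.
Induced cycles of length at least~4 are called \emph{holes}, and a hole is
\emph{even} when its length is. We say that $G$ \emph{contains} $F$ when $F$
is isomorphic to an induced subgraph of $G$, and that $G$ is
\emph{$(F_1,\dots,F_k)$-free} when it contains none of $F_1,\dots,F_k$.

A \emph{pyramid} consists of a triangle, a vertex outside it called the
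\emph{apex}, and three paths joining the apex to the three vertices of the
triangle. The paths pairwise share only the apex, at most one of them has
length~1, and there are no other edges.

The Maximum Weighted Independent Set problem (MWIS) in even-hole-free graphs
has received much attention. It can be solved in quasi-polynomial
time~\cite{CGHLS}, and a recent preprint of Hoang~\cite{Hoang} gives a
polynomial time algorithm for the unweighted problem. When pyramids are
excluded as well, more is true. Chudnovsky, Thomass\'e, Trotignon and
Vu\v skovi\'c~\cite{CTTV} proved that the number of minimal separators is
then polynomial, which fails for even-hole-free graphs in general, and they
deduced that MWIS can be solved in polynomial time.

Our purpose is to give a short proof of their theorem, for the same class of
graphs and with smaller exponents. The bound on the number of minimal
separators and the algorithm that lists them are proved from the
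definitions. As in~\cite{CTTV}, the step from minimal separators to MWIS
relies on known results that hold for all graphs.

Section~\ref{s:results} contains the statements and a comparison with
earlier work. Section~\ref{s:decomp} describes how the neighborhood of a
connected set can cut a hole. In Section~\ref{s:sep} we show that three
vertices determine a minimal separator, and in Section~\ref{s:final} we
count and list the minimal separators.

\subsection*{Notation}

We do not distinguish an induced subgraph from its vertex set, and we write
$A\sm v$ for $A\sm\{v\}$. Connected sets are non-empty. From now on, all
\emph{paths} are induced. The \emph{length} of a path is its number of
edges, possibly~0. The \emph{interior} $P^*$ of a path $P$ is obtained by
deleting its ends, and $xPy$ is the subpath of $P$ between $x$ and $y$.

For $A\subseteq V(G)$, let $N(A)$ be the set of vertices outside $A$ with a
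neighbor in $A$, and let $N[A]=A\cup N(A)$. For a vertex $v$ we write $N(v)$
and $N[v]$, and we set $N_A(v)=N(v)\cap A$. Two sets are \emph{anticomplete}
if they are disjoint and no edge joins them.

\section{Results}
\label{s:results}

Let $C\subseteq V(G)$. A component $A$ of $G\sm C$ is \emph{full} if
$N(A)=C$, and $C$ is a \emph{minimal separator} if $G\sm C$ has at least two
full components. Equivalently, $C$ is inclusion-wise minimal among the sets
that separate some given pair of vertices.

Besides pyramids, four kinds of graphs will be excluded. A \emph{square} is
a hole of length~4. A \emph{theta} consists of two non-adjacent vertices
joined by three paths whose interiors are pairwise anticomplete. A
\emph{prism} consists of two disjoint triangles joined by three disjoint
paths, with no other edges. An \emph{even wheel} consists of a hole and one
more vertex whose number of neighbors in the hole is even and at least~4.

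Following~\cite{CTTV}, we write $\CC$ for the class of (square, prism,
pyramid, theta, even wheel)-free graphs. Squares, prisms, thetas and even
wheels all contain even holes, so every (pyramid, even hole)-free graph
belongs to $\CC$. The main theorem of~\cite{CTTV} is the following
statement, with $O(n^8)$ and $O(n^{10})$ in place of $n^3$ and $O(n^6)$.

\begin{theorem}
  \label{th:main}
  A graph in $\CC$ with $n$ vertices has at most $n^3$ minimal separators,
  and they can be listed in time $O(n^6)$. Hence MWIS can be solved in
  polynomial time in $\CC$.
\end{theorem}

A hole of length $n\geq 5$ is in $\CC$ and has $n(n-3)/2$ minimal
separators, so the best exponent lies between 2 and~3. We do not determine
it.

The proof of Theorem~\ref{th:main} has two ingredients. The first one is a
decomposition theorem.

\begin{theorem}
  \label{th:struct}
  Let $G\in\CC$, let $Z\subseteq V(G)$ be connected, and let $D$ be a
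  component of $G\sm N[Z]$. For every hole $H$ of $G$, the set $H\cap D$ is
  empty or connected.
\end{theorem}

The second one (Lemma~\ref{l:path}) concerns a minimal separator $C$ with
full components $A$ and $B$. It says that $C\subseteq N(Q)$ for some path
$Q$ in $B$, which is either a single vertex or part of a hole through a
vertex $c\in C$. Now grow a connected set $Z$ from a neighbor of $c$ in $A$,
with the sole constraint that the ends of $Q$ stay in one component of
$G\sm N[Z]$. By Theorem~\ref{th:struct}, all of $Q$ stays in that component.
So $Z$ never enters $C$, and it stops growing exactly when $Z=A$.

\subsection*{Comparison with earlier proofs}

The proof in~\cite{CTTV} guesses eight vertices, computes a clean hole that
crosses the separator, and then locates each vertex of the separator with
respect to this hole. This calls for a study of clones, heavy vertices and
viaducts, for an extremal choice based on a potential, and for a separate
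treatment of clique separators. None of this is needed here. Abrishami,
Chudnovsky, Dibek, Thomass\'e, Trotignon and Vu\v skovi\'c~\cite{ACDTTV}
later obtained the bound $n^{18}$ for the larger class of (theta, pyramid,
prism, turtle)-free graphs. We do not treat that class.

Several of our ideas are borrowed. Lemmas~\ref{l:parity}--\ref{l:star} are
special cases or variants of Lemmas 3.1, 3.2, 3.4, 3.9 and~3.10
of~\cite{CTTV}, and the case $|Z|=1$ of Theorem~\ref{th:struct} follows from
the decomposition theorem proved there. Rerouting a hole so that a vertex
loses exactly one neighbor, as in the proof of Lemma~\ref{l:star}, is also
an idea from~\cite{CTTV}. Our route to that lemma is shorter because we
minimize over all holes at once, which spares us the classification of
nested and crossing vertices.

Lemma~\ref{l:path} starts from a minimal connected set dominating the
separator, whose non-cut vertices have private neighbors. This device is
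used by Gajarsk\'y et al.~\cite{GJLNPRS}, and with three non-cut vertices by
Chudnovsky and Maier~\cite[Lemma~3.3]{CM}. The way we exploit the three
resulting edges is close to the observation on creatures in~\cite{ACDTTV}.
To our knowledge, the dominating path, and its use together with
Theorem~\ref{th:struct} to recover the separator, are new.

\section{Decomposing graphs in $\CC$}
\label{s:decomp}

Throughout this section, we work in a graph $G\in\CC$.

\begin{lemma}
  \label{l:parity}
  If a vertex $w$ outside a hole $H$ has two non-adjacent neighbors in $H$,
  then $|N_H(w)|$ is odd.
\end{lemma}

\begin{proof}
  If not, $H\cup\{w\}$ is a theta or an even wheel.
\end{proof}

\begin{lemma}
  \label{l:jump}
  Let $H$ be a hole and let $P=u\dots v$ be a path of length at least~1,
  disjoint from $H$, with $P^*$ anticomplete to $H$. Suppose that $N_H(u)$
  and $N_H(v)$ are non-empty, and that $H$ has disjoint paths
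  $H_u\supseteq N_H(u)$ and $H_v\supseteq N_H(v)$. Then each of $u,v$ has a
  unique neighbor in $H$, and these two neighbors are adjacent.
\end{lemma}

\begin{proof}
  For $z\in\{u,v\}$, take $H_z$ minimal, so that its ends are adjacent
  to~$z$. Let $T_z$ be $H_z$ if $|H_z|=1$, the triangle $H_z\cup\{z\}$ if
  $|H_z|=2$, and $\{z\}$ if $|H_z|\geq 3$. The graph
  $(H\cup P)\sm(H_u^*\cup H_v^*)$ consists of $T_u$, $T_v$ and three paths
  between them, with no other edges. One path follows $P$, and has length~1
  only if $P=uv$ and $|H_u|,|H_v|\geq 2$. Each of the other two follows $H$,
  and has length~1 only if $|H_u|,|H_v|\leq 2$.

  If $T_u$ and $T_v$ are both triangles, this graph is a prism. If exactly
  one of them is, then at most one path has length~1 (recall that
  $|H|\geq 4$), and it is a pyramid. So $T_u$ and $T_v$ are single vertices,
  and they are adjacent because $G$ contains no theta. Hence either the
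  conclusion holds, or $P=uv$ and $|H_u|,|H_v|\geq 3$. In the latter case,
  $v$ has exactly one more neighbor in the hole $(H\sm H_u^*)\cup\{u\}$ than
  in $H$. As both holes contain the ends of $H_v$, this contradicts
  Lemma~\ref{l:parity}.
\end{proof}

Let $H$ be a hole and $w\notin H$. A \emph{$w$-sector} of $H$ is a path
$X=x_1\dots x_2$ of $H$ such that $N_X(w)=\{x_1,x_2\}$. It is \emph{proper}
if $X^*\neq\emptyset$ and $|H\sm X|\geq 2$. In the next two lemmas, $R$
denotes the path $H\sm X$, and $r_i$ denotes the end of $R$ adjacent
to~$x_i$.

\begin{lemma}
  \label{l:sector}
  Let $X$ be a proper $w$-sector of a hole $H$. Then $w$ has a neighbor in
  $R^*$, and no vertex outside $H\cup N[w]$ has neighbors in both $X^*$
  and~$R^*$.
\end{lemma}

\begin{proof}
  If $w$ has no neighbor in $R^*$, then by Lemma~\ref{l:parity} it is
  adjacent to exactly one end of $R$, say $r_1$. Then $H\cup\{w\}$ is a
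  pyramid with triangle $wx_1r_1$ and apex $x_2$, a contradiction.

  Now suppose that $u\notin H\cup N[w]$ has neighbors in both $X^*$ and
  $R^*$. There is a path $u\dots tw$ with interior in $R^*$. The only
  neighbor of $t$ in the hole $X\cup\{w\}$ is $w$, and those of $u$ are
  in~$X$. By Lemma~\ref{l:jump} applied to this hole and to $u\dots t$, the
  neighbor of $u$ in $X^*$ is adjacent to $w$, a contradiction.
\end{proof}

\begin{lemma}
  \label{l:star}
  Let $X$ be a proper $w$-sector of a hole $H$. Then every path with one end
  in $X^*$ and the other in $R$ has an internal vertex in $N[w]$.
\end{lemma}

\begin{proof}
  Suppose not. Among all choices of $H$, $X$ and a path $P$ that violate the
  statement, take one where $P$ is shortest. Since $X^*$ is anticomplete to
  $R$, the interior $P^*=u\dots v$ is non-empty (possibly $u=v$). It avoids
  $x_1$ and $x_2$, which are in $N[w]$. So by minimality $P^*$ is disjoint
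  from $H$, and we may assume that $u$ is its only vertex with a neighbor in
  $X^*$ and $v$ is its only vertex with a neighbor in~$R$.

  \claim{1}{We may assume that $x_2$ has no neighbor in $P^*$, and that if
    $u\neq v$, then $vx_1\in E(G)$ or $N_H(v)=\{r_1\}$.}

  As $wx_1vx_2$ is not a square, $v$ is adjacent to at most one of
  $x_1,x_2$. By symmetry this settles the case $u=v$, so let $u\neq v$.
  Suppose that both $x_1$ and $x_2$ have neighbors in $P^*\sm v$, and let
  $X'$ be a path between them with interior in $P^*\sm v$. Then $X'$ is a
  proper $w$-sector of the hole $X'\cup R$, and a shorter subpath of $P$
  joins the interior of $X'$ to $R$, contrary to our choice. So by symmetry
  we may assume that $x_2$ has no neighbor in $P^*\sm v$.

  If $vx_1\in E(G)$, we are done. Otherwise, let $p$ be the vertex of
  $P^*\sm v$ closest to $v$ that has a neighbor in $H$. Then
  $N_H(p)\subseteq X\sm x_2$ and $N_H(v)\subseteq R\cup\{x_2\}$. By
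  Lemma~\ref{l:jump} applied to $pPv$, the vertex $v$ has a unique neighbor
  in $H$. This neighbor is in $R$ and is adjacent to a vertex of $X\sm x_2$,
  so it is~$r_1$. This proves~(1).

  \medskip
  Let $x$ be the neighbor of $u$ in $X^*$ closest to $x_2$ along $X$, and
  let $r$ be the neighbor of $v$ in $R$ closest to $r_2$ along~$R$.

  \claim{2}{The vertex $w$ has a neighbor $t\neq r$ in $r_1Rr$. In
    particular, $r\neq r_1$.}

  By~(1), $J=P^*\cup xXx_2\cup rRr_2$ is a hole. If there is no such $t$,
  then $N_J(w)=N_H(w)\sm x_1$. This set contains $x_2$ and, by
  Lemma~\ref{l:sector}, a vertex of $R^*$. These two are non-adjacent, so
  one of $H,J$ contradicts Lemma~\ref{l:parity}. This proves~(2).

  \medskip
  \noindent{\bf Case 1:} $u\neq v$.

  By (1) and (2), $vx_1\in E(G)$ and $rx_1\notin E(G)$. As $wx_1vr$ is not a
  square, $wr\notin E(G)$. Since $r$ lies between $t$ and $x_2$ on the path
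  $R\cup\{x_2\}$, it is an internal vertex of a $w$-sector
  $Y\subseteq R\cup\{x_2\}$. This sector avoids $X\sm x_2$, so it is proper.
  The path $rvx_1$ joins $Y^*$ to $H\sm Y$ and is shorter than $P$, a
  contradiction.

  \medskip
  \noindent{\bf Case 2:} $u=v$.

  By Lemma~\ref{l:sector} we have $r\notin R^*$, so $r=r_2$ by~(2). Thus
  $Y=xXx_2r_2$ is a $u$-sector of $H$. It is proper because $x_2\in Y^*$ and
  $x_1,r_1\notin Y$. We apply Lemma~\ref{l:sector} to $Y$, with the roles of
  $u$ and $w$ exchanged. Since $w$ is adjacent to $x_2$, it has no neighbor
  in the interior of $H\sm Y$. Hence $N_R(w)\subseteq\{r_2,r'\}$, where $r'$
  is the neighbor of $r_2$ in $R$, and $t=r'$. If $wr_2\notin E(G)$, then
  $wx_2r_2t$ is a square. Otherwise $N_H(w)=\{x_1,x_2,r_2,t\}$ and
  $H\cup\{w\}$ is an even wheel. Both are impossible.
\end{proof}

The decomposition theorem follows; we recall its statement.

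\begin{restated}{\ref{th:struct}}
  Let $G\in\CC$, let $Z\subseteq V(G)$ be connected, and let $D$ be a
  component of $G\sm N[Z]$. For every hole $H$ of $G$, the set $H\cap D$ is
  empty or connected.
\end{restated}

\begin{proof}
  Suppose that $b_1$ and $b_2$ lie in different components of $H\cap D$.
  Then $H\sm\{b_1,b_2\}$ has two components $H_1$ and $H_2$. Neither is
  included in $D$, so both meet $N[Z]$, and $H_1\cup Z\cup H_2$ is
  connected. In this set, take a shortest path from $H_1$ to $H_2$. Its
  interior $u\dots v$ is non-empty, included in $Z\sm H$, and anticomplete
  to $\{b_1,b_2\}$. If $u\neq v$, then Lemma~\ref{l:jump} applied to
  $u\dots v$ yields an edge between $H_1$ and $H_2$, which is absurd. So the
  vertex $w=u=v$ has neighbors in both $H_1$ and $H_2$.

  Therefore $b_1$ is an internal vertex of a $w$-sector $X$ that has one end
  in each of $H_1,H_2$ and avoids $b_2$. By Lemma~\ref{l:parity}, $w$ has a
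  neighbor in $H\sm X$. This neighbor is not $b_2$, so $X$ is proper. Now a
  path from $b_1$ to $b_2$ in $D$ contradicts Lemma~\ref{l:star}.
\end{proof}

\section{Minimal separators}
\label{s:sep}

In this section, $C$ is a minimal separator of a graph $G\in\CC$, and $A$
and $B$ are two distinct full components of $G\sm C$.

\begin{lemma}
  \label{l:path}
  There is a path $Q$ in $B$ such that $C\subseteq N(Q)$, and either $Q$ is
  a single vertex, or some hole contains $Q$ and a vertex of~$C$.
\end{lemma}

\begin{proof}
  Let $F$ be an inclusion-wise minimal connected subset of $B$ with
  $C\subseteq N(F)$. We may assume that $|F|\geq 2$. Call $b\in F$
  \emph{essential} if $N_F(c)=\{b\}$ for some $c\in C$. By minimality, $b$
  is essential whenever $F\sm b$ is connected. In particular the leaves of a
  spanning tree of $F$ are essential, and there are at least two of them.

  Let $Q=b_1\dots b_2$ be a longest path in $F$ whose ends are both
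  essential, so $b_1\neq b_2$. For $i=1,2$, choose $c_i\in C$ with
  $N_F(c_i)=\{b_i\}$. Let $P$ be a path from $c_1$ to $c_2$ with interior in
  $A$ (a single edge if $c_1c_2\in E(G)$). Then $H=P\cup Q$ is a hole, and
  it remains to show that $Q=F$.

  Suppose not, and let $b_3$ be a vertex of $F$ whose distance to $Q$ in $F$
  is maximum. Then $b_3\notin Q$ and $F\sm b_3$ is connected, so
  $N_F(c_3)=\{b_3\}$ for some $c_3\in C$. The set
  $A'=A\cup\{c_1,c_2,c_3\}$ is connected, and the only edges between $F$ and
  $A'$ are $b_1c_1$, $b_2c_2$ and $b_3c_3$.

  Take a shortest path from $b_3$ to $Q$ in $F$ and a shortest path from
  $c_3$ to $P$ in $A'$. Deleting their last vertices leaves paths
  $b_3\dots u$ and $c_3\dots v$. The path $u\dots b_3c_3\dots v$ is disjoint
  from $H$, its interior is anticomplete to $H$, and we have
  $N_H(u)\subseteq Q$ and $N_H(v)\subseteq P$. By Lemma~\ref{l:jump}, $u$
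  has a unique neighbor in $Q$. This neighbor is adjacent to a vertex of
  $P$, so it is an end of $Q$. Hence $b_3\dots u$ extends $Q$ to a longer
  path in $F$ whose ends are essential, a contradiction.
\end{proof}

Let $(a,b_1,b_2)$ be a triple of vertices, where possibly $b_1=b_2$. A set
$Z\subseteq V(G)$ is \emph{admissible} for this triple if $Z$ is connected,
$a\in Z$, and some component of $G\sm N[Z]$ contains both $b_1$ and~$b_2$.
This notion does not refer to $C$.

\begin{lemma}
  \label{l:triple}
  There are $a\in A$ and $b_1,b_2\in B$ such that the admissible sets for
  $(a,b_1,b_2)$ are exactly the connected subsets of $A$ that contain~$a$.
\end{lemma}

\begin{proof}
  Let $Q=b_1\dots b_2$ be given by Lemma~\ref{l:path}. If $b_1=b_2$, let $a$
  be any vertex of $A$. Otherwise, let $H$ be a hole that contains $Q$ and a
  vertex $c\in C$, and let $a$ be a neighbor of $c$ in $A$. Since $B$ is
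  connected and anticomplete to $A$, every connected subset of $A$ that
  contains $a$ is admissible.

  Conversely, let $Z$ be admissible, and let $D$ be the component of
  $G\sm N[Z]$ that contains $b_1$ and $b_2$. We claim that $Q\subseteq D$.
  This is clear if $b_1=b_2$. Otherwise $c\in N[Z]$, so by
  Theorem~\ref{th:struct}, $H\cap D$ is a subpath of the path $H\sm c$. It
  contains the ends of $Q$, and hence all of $Q$, as claimed.

  So $Z$ is anticomplete to $Q$. As $C\subseteq N(Q)$, it follows that $Z$
  is disjoint from $C$. Since $Z$ is connected and contains $a$, it is
  included in~$A$.
\end{proof}

\section{The main proof}
\label{s:final}

Consider the algorithm that performs the following steps for every triple
$(a,b_1,b_2)$ of vertices for which $\{a\}$ is admissible.

\begin{enumerate}
\item Set $Z=\{a\}$, with all vertices unmarked.
\item While $N(Z)$ contains an unmarked vertex $v$, mark $v$, and add it to
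  $Z$ if $Z\cup\{v\}$ is admissible.
\item Output $N(Z)$ if it is a minimal separator.
\end{enumerate}

We are ready to prove the main theorem, which we state again.

\begin{restated}{\ref{th:main}}
  A graph in $\CC$ with $n$ vertices has at most $n^3$ minimal separators,
  and they can be listed in time $O(n^6)$. Hence MWIS can be solved in
  polynomial time in $\CC$.
\end{restated}

\begin{proof}
  The algorithm outputs only minimal separators, and at most one for each of
  the $n^3$ triples. Conversely, let $C$ be a minimal separator with full
  components $A$ and $B$, and consider the triple given by
  Lemma~\ref{l:triple}. For this triple $\{a\}$ is admissible, and step~2
  adds a vertex $v$ to $Z$ if and only if $v\in A$. Since $A$ is connected,
  step~2 ends with $Z=A$, and step~3 outputs $N(A)=C$.

  For each triple there are at most $n$ tests of admissibility and one test
  in step~3, and each test takes time $O(n^2)$ by a graph search.
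  Repetitions in the output are removed in time $O(n^4)$ by radix sorting
  the characteristic vectors. So the total time is $O(n^6)$. The assertion
  on MWIS follows from the two results quoted below.
\end{proof}

\subsection*{Complexity of MWIS in $\CC$}

A \emph{potential maximal clique} of $G$ is a maximal clique of some chordal
graph obtained from $G$ by adding an inclusion-wise minimal set of edges. To
solve MWIS we may assume that $G$ is connected and not complete. Suppose
that it has $n$ vertices, $m$ edges, $s$ minimal separators and $p$
potential maximal cliques. The following hold for every such graph.

\begin{itemize}
\item We have $p=O(ns^2)$, and the potential maximal cliques can be listed
  in time $O(n^2ms^2)$ (Bouchitt\'e and
  Todinca~\cite[Proposition~22 and Theorem~23]{BT}).
\item Given this list, MWIS can be solved in time $O(n^5mp)$ (Lokshtanov,
  Vatshelle and Villanger~\cite[Proposition~1]{LVV}, building on Fomin and
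  Villanger~\cite{FV}).
\end{itemize}

For $G\in\CC$ we have $s\leq n^3$, and so $p=O(n^7)$. Thus MWIS can be
solved in time $O(n^{14})$ in $\CC$, to be compared with $O(n^{24})$
in~\cite{CTTV}.

\end{document}
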